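# A Logarithmic Lower Bound on the Coarsening of Unstable Crystal Surfaces

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We study the equations of Liu and Metiu for the quasi one-dimensional faceting of an unstable crystal surface by evaporation-condensation and by surface diffusion. Their logarithmic growth law cannot hold for every solution, since unstable stationary patterns never coarsen. We prove that an arbitrarily weak thermal noise removes all such obstructions. For both mechanisms, and for every initial surface with bounded free energy density and roughness, the mean excess free energy density is at most $C/\ln t$ and the pattern size is at least $c\ln t$. The bound holds in arbitrarily large systems, at every time between a power of $\ln(1/\nu)$ and $1/\nu$, where $\nu$ is the noise amplitude. Its order is optimal, so the slowest possible coarsening is exactly logarithmic.

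PACS numbers: 68.35.-p, 64.60.Cn

## 1. INTRODUCTION

Herring [1] showed that a crystal surface whose orientation is missing from the equilibrium shape can lower its free energy by forming hills and valleys. Mullins [2] treated the growth of a single facet, and Stewart and Goldenfeld [3] described the instability as a spinodal decomposition. Liu and Metiu [4] then examined the late stages. They concluded that the pattern size grows as $L(t)\sim\ln t$ in quasi one-dimensional ordering, under both evaporation-condensation and surface diffusion. In two dimensions they fitted power laws to simulations. Later work on facet dynamics gave the exponent $1/3$ for two-dimensional evaporation-condensation [5].

The logarithmic law rests on approximate theories of the Cahn-Hilliard equation. Langer [6] inferred it from the instability of periodic patterns, and it also follows from an approximate dynamics of well-separated edges [7]. These approaches have been refined [8] and compared with simulations as recently as 2026 [9]. They assume the form of the pattern at each stage. For surface diffusion, Ref. [4] appeals to an unpublished argument.

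The rigorous theory mostly limits how *fast* a pattern can change. A fixed number of well-separated edges moves exponentially slowly [10], and their motion under weak noise has also been analyzed [11]. For arbitrarily large systems, Kohn and Otto [12] proved a time-averaged form of $L\lesssim t^{1/3}$, which Kohn and Yan [13] extended to surfaces with slope selection.

Bounds that force a large system to coarsen are known for mean-field models [14] and for a special cell model [15]. Even for a lattice caricature of local mass exchange, growth at the expected rate has been proved only for specially constructed solutions [16]. The difficulty is that stationary patterns exist at all large wavelengths, and a solution may stall near any of them. We know of no lower bound on the coarsening rate, uniform in system size, for either equation of Ref. [4].

In this paper we prove such a bound, $L(t)\ge c\ln t$, for both full nonlinear equations in the presence of arbitrarily weak noise. We assume no periodicity, separation of edges or dynamical scaling, and the bound needs no time average. We also show that its order cannot be improved.

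The proof has three parts. First, a surface with too many edges must be unstable. Here we adapt the test function of Sternberg and Zumbrun [17]; logarithmic spacing of layers in stable stationary solutions is known for the Allen-Cahn equation [18]. Second, instability on an appreciable part of the surface forces dissipation. For this we compare two solutions, as is done for finite-dimensional saddle points [19], and use logarithmic convexity [20]. Third, we control the free energy stored inside the facets. The optimality proof follows the energy method of Ref. [21].

## 2. EQUATIONS OF MOTION

Let the height $z(x,t)$ be periodic in $x$ with period $\Lambda$, and let $\psi=z_x$ be the slope. In dimensionless units the free energy and its derivative with respect to $\psi$ are

$$\mathcal F=\int_0^\Lambda\left[\tfrac12\psi_x^2+W(\psi)\right]dx,\qquad f=W'(\psi)-\psi_{xx}.\tag{2.1}$$

Here $W$ is the projected surface free energy density, up to an affine term that does not affect the motion. With $\partial=\partial/\partial x$, the equations of Ref. [4] read

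$$\psi_t=-(-\partial^2)^s f,\tag{2.2}$$

where $s=1$ for evaporation-condensation and $s=2$ for surface diffusion.

To include fluctuations in the manner of Cook [22], write $z=z_0+\partial^{s-1}Z$ and let

$$dZ=(-1)^{s+1}\partial^sf\,dt+\nu\,dB,\qquad Z(0)=0.\tag{2.3}$$

The drift is $-\delta\mathcal F/\delta Z$, and $\nu=0$ gives back (2.2). The noise is $B=(1-\partial^2)^{-3}B_0$, where $dB_0/dt$ is space-time white noise, so short wavelengths are cut off. The initial surface $z_0$ is smooth, and is either fixed or random and independent of $B$.

We use two conditions on $W$.

**(W1)** $W$ is smooth and nonnegative, and its derivatives of order two and higher are bounded.

**(W2)** $W$ vanishes only at two slopes $\psi_-<0<\psi_+$, with $W''(\psi_\pm)>0$ and $W''(0)<0$. The horizontal axis is the only line tangent to its graph at two points. For large $|\psi|$, $W''$ equals a constant $k>0$.

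The model of Ref. [4], with $\psi=\tan\theta$ and tilt $\theta_v$, is

$$\beta_0=\sigma_0\frac{1+\epsilon\cos4(\theta+\theta_v)}{\cos\theta},\qquad \beta_0''=\sigma_0[1-15\epsilon\cos4(\theta+\theta_v)]\cos^3\theta .$$

It satisfies (W1) as it stands. For a critical or off-critical quench inside the spinodal, it also satisfies (W2) after two adjustments. We subtract the common tangent, and we continue the function beyond a neighborhood of $[\psi_-,\psi_+]$ with a positive, eventually constant second derivative. There are then just two inflection points, which excludes a second double tangent. The continuation only affects slopes steeper than the stable ones, and (2.2) is itself a small-slope approximation.

We assume (W1) throughout. The nonlinearity is then a globally Lipschitz perturbation of lower order, so (2.3) has a unique Markov solution and Itô's formula applies to $\mathcal F$ [23].

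Let $\langle\cdot\rangle$ denote the average over both position and randomness, and put $\|g\|_{\rm av}=\langle g^2\rangle^{1/2}$. The plain symbol $\|g\|$ is the ordinary $L^2$ norm over one period. Define

$$E=\langle\tfrac12\psi_x^2+W(\psi)\rangle,\qquad D=\langle(\partial^sf)^2\rangle,\qquad N_M=\langle|\psi_x|\,\mathbf 1_{|\psi|<M}\rangle .\tag{2.4}$$

These are the free energy density, the dissipation rate and the edge density. Indeed, for $M>|\psi_\pm|$, each edge contributes about $\psi_+-\psi_-$ to the integral in $N_M$.

Fix $\gamma=10^{-4}$, and suppose that

$$E(0)\le E_0,\qquad \Lambda\ge T,\qquad \exp(-T^\gamma)\le\nu\le 1/T .\tag{2.5}$$

Below, positive constants $C,c$ depend only on $W$, $E_0$ and, where it appears, $M$. The time $T$ is larger than a constant of the same kind. We shall prove the following for $s=1$ and $s=2$.

**(A)** *Under (2.5), $N_M(t)\le C/\ln T$ for all $t\in[0,T]$ outside a set of measure at most $T^{1/4}$.*

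**(B)** *If in addition (W2) holds and $\langle z_0^2\rangle\le T^{1/4}$, then*

$$E(T)\le \frac{C}{\ln T},\qquad L(T)\ge c\ln T.\tag{2.6}$$

*Here $L$ is the first zero of the slope correlation function, as in Ref. [4].*

**(C)** *Under (W2) there are a period $\Lambda\in[T,2T]$ and an initial surface allowed in (B) for which $E(T)\ge c/\ln T$ whenever $\nu\le T^{-2}$.*

We first collect some elementary estimates. The Itô correction to $\mathcal F$ is at most $C\nu^2\sum_q(1+q^2)^{-3}\le C\nu^2\Lambda$ per unit time, where $q$ runs over the wave numbers. Hence, for $t'\le t$,

$$\frac{dE}{dt}\le-D+C\nu^2,\qquad \|Z(t)-Z(t')\|_{\rm av}\le\int_{t'}^t\sqrt D+C\nu\sqrt{t-t'} .\tag{2.7}$$

In particular,

$$\sup_{t\le2T}E(t)+\int_0^{2T}D\,dt\le C.\tag{2.8}$$

The Parseval and Hölder relations give the interpolation inequality $\|\partial^jg\|\le\|g\|^{1-j/n}\|\partial^ng\|^{j/n}$, in either norm. We shall also need

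$$\|f_x\|_{\rm av}\le CD^{1/(2s)}\qquad\text{when }D\le1.\tag{2.9}$$

For $s=1$ this is immediate. For $s=2$, (W1) implies $W'^2\le CW$, so

$$\langle f^2\rangle=\langle fW'\rangle+\langle f_x\psi_x\rangle\le C\|f\|_{\rm av}+C\|f_x\|_{\rm av}.$$

Together with $\|f_x\|_{\rm av}^2\le\|f\|_{\rm av}\sqrt D$, this bounds $\|f\|_{\rm av}$ and proves (2.9).

## 3. INSTABILITY OF FINE PATTERNS

Let $K=\lceil T^\gamma\rceil$. The second variation of the free energy under a change $v$ of the slope is

$$Q(v)=\int\left[v_x^2+W''(\psi)v^2\right]dx .$$

Call a point $a$ *soft* if $Q(v)<-K^{-2}\|v\|^2$ for some $v\in H^1$ that vanishes outside $(a-K,a+K)$. Let $b(t)$ be the mean fraction of the surface occupied by soft points.

### 3.1. Edge Density of a Nearly Stable Surface

Differentiating $f$ gives $-\psi_{xxx}+W''\psi_x=f_x$, so the curvature $\psi_x$ is an approximate zero mode of $Q$. We test stability with its regularized modulus. Put

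$$g=(\psi_x^2+K^{-2})^{1/2},\qquad y=\operatorname{arsinh}(K\psi_x).$$

Then $y_x=\psi_{xx}/g$ and $gg_{xx}=\psi_x\psi_{xxx}+K^{-2}y_x^2$. For any cutoff $\zeta$, an integration by parts therefore yields

$$Q(\zeta g)=\int\zeta^2\left[\psi_xf_x+K^{-2}(W''-y_x^2)\right]+\int\zeta_x^2g^2 .\tag{3.1}$$

Take $\zeta_a(x)=K^{-1/2}\cos[\pi(x-a)/2K]$ for $|x-a|<K$, and zero elsewhere. It satisfies $\int\zeta_a^2\,da=1$ and $\int(\partial\zeta_a)^2\,da=\pi^2/4K^2$. If $a$ is not soft, (3.1) gives

$$\int\zeta_a^2y_x^2\le\int\zeta_a^2\left(|W''|+K^2|\psi_xf_x|+g^2\right)+K^2\int(\partial\zeta_a)^2g^2 .$$

Integrate this over the points $a$ that are not soft, and let $\chi(x)$ be the integral of $\zeta_a(x)^2$ over the same points. We obtain

$$\langle\chi y_x^2\rangle\le C(1+K^2\|f_x\|_{\rm av}),\tag{3.2}$$

where $0\le\chi\le1$, $|\chi_x|\le\pi/K$ and $\langle1-\chi\rangle=b$.

The logarithm arises because $y$ must climb to order $\ln K$ at each edge. Let $\psi^M$ be $\psi$ truncated to $[-M,M]$. Since $|y|\le K|\psi_x|$,

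$$\langle\chi y\,\partial\psi^M\rangle=-\langle(\chi_xy+\chi y_x)\psi^M\rangle\le M\left(\pi\langle|\psi_x|\rangle+\langle\chi y_x^2\rangle^{1/2}\right).$$

On the left we use the pointwise inequality $y\psi_x\ge\frac12(\ln K)(|\psi_x|-K^{-1/2})$. The part of $N_M$ weighted by $1-\chi$ is at most $\sqrt b\,\|\psi_x\|_{\rm av}$. We conclude that

$$N_M\le\frac{C(1+K^2\|f_x\|_{\rm av})^{1/2}}{\ln K}+K^{-1/2}+C\sqrt b .\tag{3.3}$$

### 3.2. Escape from Unstable Patterns

Set $\lambda=K^{-11}$ and $\tau=K^{13}$. Call a time $t_0\in[0,T]$ *calm* if

$$D(t_0)+\int_{t_0}^{t_0+\tau}D\,dt\le K^{-1200}.\tag{3.4}$$

By (2.8) and Markov's inequality, the other times have total measure at most $CK^{1213}\le T^{1/4}$. We shall show that

$$b(t_0)\le C/K\qquad\text{at every calm time.}\tag{3.5}$$

Divide the period into windows with lengths between $K^2$ and $2K^2$. Call a window *unstable* if at time $t_0$ it contains $s+1$ soft points at mutual distances of at least $2K$. In any other window the soft points have measure at most $8K$. It therefore suffices to bound the fraction of unstable windows.

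For each window, let $I$ be the concentric interval of length $3K^2$, and let $J$ be the set of points within distance $\tau^2$ of $I$. Call the solution *quiet* near that window if

$$\int_{t_0}^{t_0+\tau}\sup_J|\psi(t)-\psi(t_0)|^2dt\le K^{-150},\qquad\int_J|Z(t_0+\tau)-Z(t_0)|^2dx\le1 .\tag{3.6}$$

At a calm time almost all windows are quiet. Let $\Delta$ denote the change from $t_0$ to a time $t\in[t_0,t_0+\tau]$. By (2.7), $\|\Delta Z\|_{\rm av}^2\le CK^{-1187}$. Since $\Delta\psi=\partial^s\Delta Z$ and $\|\Delta\psi_x\|_{\rm av}\le C$, interpolation gives $\|\Delta\psi\|_{\rm av}\le CK^{-197}$. Moreover,

$$\sup_J|\Delta\psi|^2\le\int_J\left(|\Delta\psi|^2+2|\Delta\psi||\Delta\psi_x|\right).$$

The windows whose $J$ contains a given point have total length at most $C\tau^2$. By Markov's inequality, the mean length fraction of windows that are not quiet is thus at most

$$CK^{150}\tau^3K^{-197}+C\tau^2K^{-1187}\le CK^{-8}.\tag{3.7}$$

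To prove (3.5), it remains to show that *given the past, an unstable window is quiet with probability at most $5/8$.* We fix the past and an unstable window, and reset the clock so that $t_0=0$.

**An unstable direction.** The $s+1$ soft points supply test functions with disjoint supports. Some nonzero combination $v$ of them has $\int x^jv\,dx=0$ for $0\le j<s$. It still satisfies $Q(v)<-K^{-2}\|v\|^2$, and hence $\|v_x\|\le C\|v\|$.

Mollify $v$ on the scale $cK^{-2}$ to obtain $\hat v$. This preserves the vanishing moments and does not increase $\|v_x\|$. It changes $v$ by at most $CcK^{-2}\|v\|$ in $L^2$. For small $c$ we therefore have $Q(\hat v)\le-\frac12K^{-2}\|\hat v\|^2$.

The moment conditions allow us to write $\hat v=\partial^s\phi$ with $\phi$ smooth and supported in $I$. Normalize so that $\|\phi\|=1$. Poincaré's inequality gives $\|\hat v\|\ge(3K^2)^{-2}$. Interpolation and $\|\hat v_x\|\le C\|\hat v\|$ give $\|\hat v\|\le C$. Each further derivative costs at most a factor $CK^2$. Thus

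$$Q(\partial^s\phi)\le-\lambda,\qquad\|(1-\partial^2)^3\phi\|\le CK^{10}.\tag{3.8}$$

**A second solution.** Let $\tilde Z$ start from the same state, but be driven by $B+\lambda\min(t,1)\phi$. By the Cameron-Martin formula [23], shifting a Gaussian law changes the probability of any event by at most half the Cameron-Martin norm of the shift. Here that norm is $\lambda\|(1-\partial^2)^3\phi\|\le1/2$. So the two probabilities of being quiet differ by at most $1/4$. The bound $5/8$ follows if the two solutions can never both be quiet.

Suppose that both are quiet. Their scaled difference $u=(\tilde Z-Z)/(\nu\lambda)$ solves exactly

$$u_t=(-1)^{s+1}\partial^s(-\partial^2+V)\partial^su+\phi\,\mathbf 1_{t<1},\qquad u(0)=0,\tag{3.9}$$

where $V=\int_0^1W''(\psi+\alpha(\tilde\psi-\psi))\,d\alpha$ is bounded. Put $V_0=W''(\psi(0))$. Since $W''$ and $W'''$ are bounded, (3.6) gives

$$\int_0^\tau\sup_J|V-V_0|^6\,dt\le CK^{-150}.\tag{3.10}$$

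**Localization.** Let $w>0$ be a weight with $|\partial^jw|\le Cw$ for $j\le3$, and put $a_j=\int w(\partial^ju)^2$. Integration by parts gives $a_j\le\sqrt{a_{j-1}}(\sqrt{a_{j+1}}+C\sqrt{a_j})$. Hence each $a_j$ with $j\le s$ is bounded by an arbitrarily small multiple of $a_{s+1}$ plus a multiple of $a_0$. Multiplying (3.9) by $wu$ and absorbing the lower derivatives in this way, we find

$$\frac{da_0}{dt}+\sum_{j\le s+1}a_j\le Ca_0+\mathbf 1_{t<1}\int w\phi^2 .\tag{3.11}$$

Choose for $w$ a mollification of $e^{{\rm dist}(x,I)}$. Gronwall's inequality gives

$$\sup_{t\le\tau}\int_{J^c}u^2+\int_0^\tau\!\!\int_{J^c}(\partial^su)^2\le Ce^{C\tau-\tau^2}\le e^{-2\tau}.\tag{3.12}$$

Now choose $w=1$, and write $u_n=u(n)$ for integer $n$. Since $\|\partial^su\|^3\le C\|u\|\|u\|_{H^{s+1}}^2$, we get

$$\int_n^{n+1}\|\partial^su\|^3dt\le C(1+\|u_n\|)^3 .\tag{3.13}$$

**Frozen coefficients.** Let $A=(-1)^s\partial^s(-\partial^2+V_0)\partial^s$. This is the self-adjoint operator with quadratic form $Q(\partial^s\cdot)$. It is bounded below by $-C$, so $P=e^{-A}$ has norm at most $C$.

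On $[n,n+1]$, compare $u$ with the solution of (3.9) that starts from $u_n$ but has $V_0$ in place of $V$. Testing the equation for the difference with the difference itself shows that its final value $e_n$ satisfies

$$\|e_n\|^2\le C\int_n^{n+1}\|(V-V_0)\partial^su\|^2dt .$$

Inside $J$ we apply Hölder's inequality with (3.10) and (3.13). Outside $J$ we use (3.12). With $h(a)=\int_0^1e^{-ta}dt$ and $\omega=CK^{-25}$, the result is

$$u_1=h(A)\phi+e_0,\qquad u_{n+1}=Pu_n+e_n\quad(1\le n<\tau),\qquad\|e_n\|\le\omega(1+\|u_n\|).\tag{3.14}$$

**Growth.** Define the amplification factor $R(v)=\|Pv\|/\|v\|$. The inequality $\|Pv\|^2\le\|v\|\|P^2v\|$ and the triangle inequality give

$$R(Pv)\ge R(v),\qquad|R(v+e)-R(v)|\le2\|P\|\,\|e\|/\|v\| .\tag{3.15}$$

By (3.8), the spectral measure of $\phi$ with respect to $A$ has mean at most $-\lambda$. The function $h$ is positive, convex and decreasing, so Jensen's inequality gives $\|h(A)\phi\|\ge1$. Reweighting the measure by the decreasing function $h^2$ can only lower its mean. A second use of Jensen's inequality then gives $R(h(A)\phi)\ge e^\lambda$.

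We claim that, for $1\le n\le\tau$,

$$R(u_n)\ge1+\lambda-6n\omega\|P\|,\qquad\|u_n\|\ge\tfrac12(1+\lambda/2)^{n-1}.\tag{3.16}$$

The case $n=1$ follows from (3.14) and (3.15). Assume (3.16) for some $n<\tau$. Then $\|e_n\|\le3\omega\|u_n\|$. Also $R(u_n)\ge1+3\lambda/4$, because $\tau\omega=CK^{-12}$ is much smaller than $\lambda$. Hence

$$R(u_{n+1})\ge R(u_n)-6\omega\|P\|,\qquad\|u_{n+1}\|\ge(R(u_n)-3\omega)\|u_n\|,$$

which completes the induction.

Since $\lambda\tau=K^2$, (3.16) gives $\|u_\tau\|\ge e^{K^2/4}$. On the other hand, (3.6), (3.12) and $\nu\ge e^{-K}$ give

$$\|u_\tau\|\le\frac{2}{\nu\lambda}+1\le2K^{11}e^K+1 .$$

These bounds are incompatible for large $K$, so the two solutions cannot both be quiet.

The mean fraction of unstable windows is therefore at most $8/3$ times (3.7), and (3.5) follows. Inserting (3.5) and (2.9) into (3.3) gives $N_M\le C/\ln T$ at every calm time. This proves (A).

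## 4. QUASI ONE-DIMENSIONAL ORDERING

We now assume (W2). A low edge density does not yet imply a low free energy, since wide facets might have slopes different from $\psi_\pm$. We show that such facets require either large heights or large dissipation.

### 4.1. Free Energy Stored in the Facets

At a fixed time put $X=\|z\|_{\rm av}\|f_x\|_{\rm av}+\|f_x\|_{\rm av}^2$. Our aim is to show, for a constant $M$ determined by $W$, that

$$E\le C(N_M+b+X).\tag{4.1}$$

We begin with large slopes. Let $G(x)=e^{-\sqrt k|x|}/2\sqrt k$ be the Green's function of $k-\partial^2$, and put $m=(G*f_x^2)^{1/2}$. Then $|m_x|\le Cm$ and $\|m\|_{\rm av}\le C\|f_x\|_{\rm av}$. We have $\psi=G*(f+k\psi-W'(\psi))$, where $k\psi-W'(\psi)$ is bounded. Since $kG*f-f=G_x*f_x$, it follows that

$$|k\psi-f|+|\psi_x|\le C_1(1+m).\tag{4.2}$$

Let $\rho={\rm sign}(f)\max(|f|-C_1,0)$. By (4.2), $k\rho\psi\ge\rho^2-C_1|\rho|m$. Also $\langle\rho\psi\rangle=-\langle\rho_xz\rangle\le X$. Therefore $\langle\rho^2+m^2\rangle\le CX$.

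Let $\Theta\in[0,1]$ be a Lipschitz function of $|\rho|+m$ that equals one below $1$ and vanishes above $2$. It obeys $|\Theta_x|\le C(|f_x|+m)$. On its support, (4.2) shows that $|f|$, $|\psi|$ and $|\psi_x|$ are smaller than a constant $M$, which we take larger than $|\psi_\pm|$. Where $\Theta\ne1$, (4.2) gives $W+\psi_x^2\le C(\rho^2+m^2)$. Using also $\langle\psi_{xx}^2\rangle=\langle\psi_xf_x\rangle-\langle W''\psi_x^2\rangle$, we obtain

$$\langle(1-\Theta)W\rangle+\langle\psi_x^2\rangle+\langle\psi_{xx}^2\rangle\le C(N_M+X).\tag{4.3}$$

Next consider slopes near the unstable orientation. Choose $\delta>0$ so that $W''\le-c_0<0$ on $[-2\delta,2\delta]$, and choose $\ell_0$ with $(\pi/2\ell_0)^2\le c_0/2$. If $|\psi|\le2\delta$ everywhere within distance $\ell_0$ of $a$, a cosine test function shows that $a$ is soft. So if $a$ is not soft and $|\psi(a)|<\delta$, then $\int_{a-\ell_0}^{a+\ell_0}\psi_x^2\ge\delta^2/\ell_0$. Averaging over $a$ gives

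$$\langle\mathbf 1_{|\psi|<\delta}\rangle\le b+C\langle\psi_x^2\rangle.\tag{4.4}$$

For the remaining slopes we use the first integral of the stationary equation,

$$\xi=W-\tfrac12\psi_x^2-f\psi,\qquad\xi_x=-\psi f_x .$$

On a flat facet of slope $p$, the pair $(f,\xi)$ equals $\Gamma(p)=(W'(p),\,W(p)-pW'(p))$. These are the slope and intercept of the tangent to $W$ at $p$. In general,

$$(f,\xi)-\Gamma(\psi)=(-\psi_{xx},\ \psi\psi_{xx}-\tfrac12\psi_x^2).\tag{4.5}$$

By (W2), the arcs $\Gamma_+=\Gamma([\delta,M])$ and $\Gamma_-=\Gamma([-M,-\delta])$ meet only at the parameter values $\psi_+$ and $\psi_-$. They cross transversally there, with tangent vectors $W''(\psi_\pm)(1,-\psi_\pm)$. By compactness,

$$|\Gamma(p)-\Gamma(p')|\ge c(|p-\psi_+|+|p'-\psi_-|)$$

for $p\in[\delta,M]$ and $p'\in[-M,-\delta]$. The Lipschitz function $H={\rm dist}(\cdot,\Gamma_-)-{\rm dist}(\cdot,\Gamma_+)$ consequently satisfies

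$${\rm sign}(p)\,H(\Gamma(p))\ge c\sqrt{W(p)}\qquad(\delta\le|p|\le M).\tag{4.6}$$

Set $F=\Theta\,H(f,\xi)\,|H(f,\xi)|$. For $\alpha\ge0$ and any real $\beta$ one has $(\alpha+\beta)|\alpha+\beta|\ge\alpha^2/2-9\beta^2$. With (4.5) and (4.6), this yields

$$F\psi\ge c\,\Theta W-C\left(\psi_x^2+\psi_{xx}^2+\mathbf 1_{|\psi|<\delta}\right).\tag{4.7}$$

On the other hand $|F_x|\le C(|f_x|+m)$, so $\langle F\psi\rangle=-\langle F_xz\rangle\le CX$. Averaging (4.7) and using (4.3) and (4.4) proves (4.1).

### 4.2. The Growth Law

The height appearing in $X$ can only grow through dissipation. Define

$$Y(t)=T^{1/4}+\int_0^t\sqrt{D(t')}\;\mathbf 1_{t'\ {\rm calm}}\,dt' .$$

By (2.8), the times that are not calm contribute at most $CT^{1/8}$ to $\int\sqrt D$. Hence (2.7) gives $\|Z\|_{\rm av}\le Y$.

It follows that $\|z\|_{\rm av}\le CY^{1/s}$. For $s=1$ this is immediate. For $s=2$ we interpolate $Z_x$ between $Z$ and $Z_{xx}=\psi-\psi(0)$, whose norm is bounded because $\psi^2\le C(1+W)$. Combining (4.1) with (2.9) and the results of Section 3, we find at calm times

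$$E\le\frac{C_2}{\ln T}+C\,(Y\sqrt D)^{1/s}.\tag{4.8}$$

Suppose that $E(T)>2\eta$, where $\eta=C_3/\ln T$ and $C_3\ge2C_2$. By (2.7), the function $\bar E(t)=E(t)+C\nu^2(T-t)$ satisfies $-\bar E'\ge D$. It differs from $E$ by at most $C/T$. Thus $E\ge\bar E/2>\eta$ throughout $[0,T]$. Since $\bar E$ is bounded and $s\le2$, (4.8) implies

$$\bar E^2\le C_4Y\sqrt D\qquad\text{at calm times},\tag{4.9}$$

with $C_4$ independent of $C_3$.

This inequality bounds $Y$ in both directions. First, at almost every time,

$$(1/\bar E)'\ge D/\bar E^2\ge Y'/(C_4Y).$$

Hence $\ln[Y(T)/T^{1/4}]\le C_4/(2\eta)$, and the choice $C_3\ge6C_4$ gives $Y(T)\le T^{1/3}$.

Second, $(Y^2)'=2Y\sqrt D\ge c\eta^2$ at calm times. These have measure at least $T/2$, so $Y(T)^2\ge cT/(\ln T)^2$. The two bounds contradict each other for large $T$. We conclude that $E(T)\le2C_3/\ln T$.

To pass to the pattern size, let $S(\psi)$ be a Lipschitz function equal to $\psi_+$ for $\psi\ge\delta$ and to $\psi_-$ for $\psi\le-\delta$. By (W2), $(\psi-S)^2\le CW$ and $|\partial S(\psi)|\le C(W+\psi_x^2)$. Since $S$ is bounded, for $r\ge0$ we have

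$$\langle[\psi(x+r)-\psi(x)]^2\rangle\le C(1+r)E .$$

Moreover $\langle\psi^2\rangle\ge\delta^2(1-CE)$. Therefore

$$\langle\psi(x+r)\psi(x)\rangle\ge\delta^2-C(1+r)E,$$

which at time $T$ is positive for $r\le c\ln T$. This proves (B).

### 4.3. The Slowest Surfaces

Let $\sigma=\int_{\psi_-}^{\psi_+}\sqrt{2W}\,d\psi$ be the free energy of an edge. Take a sawtooth with slopes $\psi_\pm$ and period $\ell=C_5\ln T$. Its narrower facets have a width $\ell_1$ proportional to $\ell$.

Replace each corner by the equilibrium profile $\psi_x^2=2W$, and join its exponential tails smoothly to the facets within distance $\ell_1/6$. A bounded shift of every second edge restores zero mean slope. Choose $\Lambda\in[T,2T]$ to be a multiple of $\ell$. This surface has $n=2\Lambda/\ell$ edges and satisfies

$$\mathcal F(0)\le n\sigma+Cne^{-c\ell},\qquad|z_0|\le C\ell .\tag{4.10}$$

It is therefore allowed in (B).

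We need a matching lower bound on $\mathcal F$. Put $U(p)=\min_\pm\left|\int_{\psi_\pm}^p\sqrt{2W}\right|$, and let $p_*\in(\psi_-,\psi_+)$ satisfy $U(p_*)=\sigma/2$. By (W2), $c_1U\le W$ for some $c_1>0$. Suppose that $\psi=p_*$ at both ends of an interval of length $l$ and midpoint $x_0$. With $\vartheta=\tanh[c_1(x-x_0)]$,

$$\tfrac12\psi_x^2+W\ge\vartheta\,\partial U(\psi)+(1-\vartheta^2)W\ge\partial[\vartheta U(\psi)].$$

The interval thus carries a free energy of at least $\sigma\tanh(c_1l/2)$.

As long as $\|Z\|\le1$, a smooth average of $\psi-\psi(0)=\partial^sZ$ over a length $\ell_1/12$ is at most $C\ell^{-s-1/2}$ in magnitude. Place such averages on the facets on either side of an initial edge. They show that $\psi$ takes the value $p_*$ within distance $\ell_1/4$ of that edge. These $n$ points are at least $\ell_1/3$ apart, so $\mathcal F\ge n\sigma-Cne^{-c\ell}$. For large $C_5$, (4.10) then gives $\mathcal F(0)-\mathcal F\le T^{-2}$.

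Let $t_*$ be the smaller of $T$ and the first time at which $\|Z\|=1$, and let $\mathbb E$ denote expectation. For $\nu\le T^{-2}$, Itô's formula stopped at $t_*$ gives

$$\mathbb E\int_0^{t_*}\|\partial^sf\|^2dt\le T^{-2}+C\nu^2\Lambda T\le CT^{-2}.$$

By (2.3) and the Cauchy-Schwarz inequality, $\mathbb E\|Z(t_*)\|^2\le C/T$. Hence $t_*=T$ with probability at least $1-C/T$, and

$$E(T)\ge\frac{n\sigma}{2\Lambda}=\frac{\sigma}{C_5\ln T}.$$

This proves (C).

## 5. DISCUSSIONS

Statements (B) and (C) determine the slowest rate of quasi one-dimensional ordering. For either transport mechanism and $\exp(-T^\gamma)\le\nu\le T^{-2}$,

$$\frac{c}{\ln T}\le\sup E(T)\le\frac{C}{\ln T},$$

where the supremum runs over all allowed initial surfaces and system sizes. The upper estimate includes the nearly flat random surfaces of Ref. [4]. It also includes flat and periodic stationary surfaces, which would never coarsen without noise.

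The noise serves only to trigger instabilities. Up to time $T$ it supplies a free energy density of at most $C/T$, which is negligible beside $1/\ln T$. Its amplitude may be smaller than any power of $1/T$. This regime is distinct from the noise-driven $t^{1/3}$ growth expected at much later times [7].

Some questions remain open. We have not proved the reverse inequality $L\le C\ln t$ for typical initial surfaces; (C) shows only that no faster law holds for all of them. We have not treated random initial surfaces at exactly zero noise. Our numerical exponents are far from optimal, so the result is asymptotic and gives no useful prefactor.

Finally, the two-dimensional exponents of Ref. [4] are not addressed here. Section 3.1 relies on the slope being a scalar, so that any function with one or two vanishing moments is an admissible variation. In two dimensions a variation of the slope must be a gradient, and a replacement for (3.1) would be needed.
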